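\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ha}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A dichotomy for boundaries of Baker domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{30D05, 37F10}

\begin{abstract}
Let $U$ be a Baker domain of a transcendental entire function, of any type
and any degree. We show that almost every boundary point of $U$, with respect
to harmonic measure, is escaping if and only if the orbits of the associated
inner function satisfy the Blaschke condition. In particular, almost every
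boundary point of a hyperbolic or simply parabolic Baker domain escapes. This
extends theorems of Rippon and Stallard, and of Bara\'nski, Fagella, Jarque and
Karpi\'nska. We also show that the non-escaping boundary points correspond to a
set of capacity zero on the unit circle only when $U$ is univalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$, Fatou set
$F(f)$ and {\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty\text{ as }n\to\infty\};
\]
we refer to \cite{wB93} for the basic theory. A {\it Baker domain} is a
periodic component $U$ of $F(f)$ contained in $I(f)$. Such a component is
simply connected. If it has period $p$ and $\phi$ maps the unit disc $\D$
conformally onto $U$, then
\[
g=\phi^{-1}\circ f^p\circ\phi
\]
is an inner function whose iterates converge in $\D$ to a point of
$\partial\D$, the {\it Denjoy--Wolff point}. Baker domains are of three types,
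called hyperbolic, simply parabolic and doubly parabolic; see Section~2. Those
in which $f^p$ is one-one are called {\it univalent}, and they belong to the
first two types. On $\partial U$, the words `almost every' always refer to
harmonic measure, which we denote by $\omega(z,\cdot)$, $z\in U$.

This paper concerns the problem of deciding when the boundary points of $U$
follow the interior points to $\infty$. Take $z_0\in U$ and put
$z_n=f^{np}(z_0)$. Rippon and Stallard \cite{RS11} proved that almost every
point of $\partial U$ escapes if $|z_{n+1}|\ge k|z_n|$ for all $n$ and some
$k>1$. It was noted in \cite{BFJK} that their argument needs only
\begin{equation}\label{root}
\sum_n |z_n|^{-1/2}<\infty;
\end{equation}
see \cite{BEFRS} for general results of this kind. In \cite{RS18}, Rippon and
Stallard reached the same conclusion for all univalent Baker domains, whatever
the rate of escape.

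Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorems A and B]{BFJK} then
settled the case in which $g$ extends analytically across its Denjoy--Wolff
point, which includes all Baker domains of finite degree. In that case almost
every boundary point escapes if $U$ is hyperbolic or simply parabolic, and
almost none does if $U$ is doubly parabolic. The same hypothesis on $g$
underlies the recent, finer results of Jov\'e and Pawelec \cite{JP26}.

Our main result solves the problem for all Baker domains of entire functions.
Here $\rho_U$ is the hyperbolic distance in $U$, corresponding to the density
$2/(1-|w|^2)$ in $\D$, and $D(r)=\{z:|z|<r\}$.

\begin{theorem}\label{main}
Let $f$ be a transcendental entire function, let $U$ be a Baker domain of $f$
of period $p$, and let $z_n=f^{np}(z_0)$, where $z_0\in U$.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{sum}
\sum_{n=0}^\infty e^{-\rho_U(z_0,z_n)}<\infty,
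\end{equation}
then almost every point of $\partial U$ lies in $I(f)$. Moreover,
\begin{equation}\label{visits}
\sum_{n=0}^\infty \omega(z_n,\partial U\cap D(r))<\infty,\quad\text{for all }r>0.
\end{equation}
\item[(b)] If \eqref{sum} fails, then almost every point of $\partial U$ has an
orbit under $f^p$ that is dense in $\partial U$, so $\partial U\cap I(f)$ has
harmonic measure zero.
\end{itemize}
\end{theorem}

Condition \eqref{sum} does not depend on $z_0$, and is equivalent to the
Blaschke condition $\sum(1-|g^n(0)|)<\infty$. So Theorem~\ref{main} says that
the dichotomy for inner functions due to Aaronson \cite{jA78} and to Doering
and Ma\~n\'e \cite{DM91} holds, unchanged, on the boundary of every Baker
domain.

Part~(b) is a known consequence of that dichotomy (compare \cite{BFJK}), and
the new result is part~(a). Under \eqref{sum}, it is known that almost every
orbit of $g$ on $\partial\D$ tends to the Denjoy--Wolff point. However, as
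Jov\'e \cite{aJ24} points out, this does not by itself give escaping points,
because the cluster set of $\phi$ at the Denjoy--Wolff point can contain finite
values.

By Koebe's theorem, \eqref{root} implies \eqref{sum}. We shall see that
\eqref{sum} also holds whenever $U$ is not doubly parabolic, which gives the
first case of the following corollary.

\begin{corollary}\label{cor}
Let $f$, $U$ and $z_n$ be as in Theorem~\ref{main}. Almost every point of
$\partial U$ lies in $I(f)$ if either
\begin{itemize}
\item[(a)] $U$ is hyperbolic or simply parabolic, or
\item[(b)] $\displaystyle\liminf_{n\to\infty}\rho_U(z_0,z_n)/\log n>1$.
\end{itemize}
\end{corollary}

For comparison, the hypothesis used in \cite[Theorem C]{BFJK} to obtain dense
boundary orbits implies that $\rho_U(z_0,z_n)\le\log n+O(1)$. Both alternatives
in Theorem~\ref{main} occur for doubly parabolic Baker domains; see the remark
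at the end of Section~4.

Rippon and Stallard \cite{RS18} asked whether every Baker domain has an
escaping boundary point. We do not settle this, but Theorem~\ref{main} shows
that a counterexample would have to be doubly parabolic and fail to
satisfy~\eqref{sum}.

We prove Theorem~\ref{main} by bounding the sum of the Green functions of $U$
with poles at the points $z_n$. In the doubly parabolic case this uses a result
on conformal maps, given in Section~3, together with the fact that $f$ has no
poles. In the other cases poles do no harm, so we can remove the restriction on
$g$ from \cite[Theorem A]{BFJK} in the meromorphic setting of that paper.

\begin{theorem}\label{mero}
Let $f$ be a transcendental meromorphic function and let $U$ be a simply
connected invariant Baker domain of $f$ that is hyperbolic or simply parabolic.
Then $f^n(z)\to\infty$ as $n\to\infty$ for almost every $z\in\partial U$.
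\end{theorem}

For univalent Baker domains, the theorem in \cite{RS18} says more: when pulled
back to $\partial\D$, the exceptional set has logarithmic capacity zero. Our
last result is the converse, so this refinement extends to no other Baker
domain.

\begin{theorem}\label{cap}
Let $U$ be a Baker domain of a transcendental entire function $f$, and let $N$
be the set of points of $\partial\D$ at which the conformal map $\phi:\D\to U$
has a finite angular limit that is not in $I(f)$. Then $N$ has capacity zero if
and only if $U$ is univalent.
\end{theorem}

\section{Background material}

Throughout this section $U\ne\C$ is a simply connected domain and
$\phi:\D\to U$ is a conformal bijection. Angular limits are denoted by the same
symbol as the function. We start with three classical facts; see
\cite[Sections 2.5, 4.1 and 9.4]{Pomm}. Part~(b) is due to Lindel\"of and
part~(c) to Pfluger.

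\begin{theorem}\label{classical}
\begin{itemize}
\item[(a)] If a path in $U$ tends to a point $b\in\partial U\cup\{\infty\}$,
then its preimage under $\phi$ ends at a point $\zeta\in\partial\D$, and
$\phi(\zeta)=b$.
\item[(b)] If a bounded analytic function in a half-plane has limits along two
paths tending to $\infty$, then these limits are equal.
\item[(c)] If $N\subset\partial\D$ is a Borel set of capacity zero, then the
family of locally rectifiable paths in $\D$ that start in $D(1/3)$ and end in
$N$ has modulus zero. Equivalently, there is a Borel function $\sigma\ge0$ in
$L^2(\D)$ such that $\int_\gamma\sigma\,|dw|=\infty$ for all these paths
$\gamma$.
\end{itemize}
\end{theorem}

Next we state Cowen's classification \cite{cC81}; see also
\cite[Section 2]{BFJK}. A domain $V\subset U$ is {\it absorbing} for a self-map
$f$ of $U$ if $f(V)\subset V$ and each compact subset of $U$ is mapped into $V$
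by some iterate of $f$. We write $\Ha$ for the upper half-plane.

\begin{theorem}\label{cowen}
Let $f:U\to U$ be analytic, with no fixed point. Then there is an analytic map
$h:U\to\Omega$ such that $h\circ f=L\circ h$, where one of the following holds:
\begin{itemize}
\item $\Omega=\Ha$ and $L(w)=\lambda w$, with $\lambda>1$ (hyperbolic type);
\item $\Omega=\Ha$ and $L(w)=w\pm1$ (simply parabolic type);
\item $\Omega=\C$ and $L(w)=w+1$ (doubly parabolic type).
\end{itemize}
Moreover, $h$ is univalent in a domain $V$ that is absorbing for $f$, and
$h(V)$ is absorbing for $L$ in $\Omega$. The third type occurs exactly when
$\rho_U(f^n(z),f^{n+1}(z))\to0$ for $z\in U$.
\end{theorem}

The following result combines work in \cite{jA78}, \cite{jA81} and \cite{DM91};
see again \cite[Section 2]{BFJK}.

\begin{theorem}\label{adm}
Let $g$ be an inner function with Denjoy--Wolff point on $\partial\D$, and
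suppose that $\sum(1-|g^n(0)|)=\infty$. Then the boundary map of $g$ is
conservative and ergodic. Hence, if $E\subset\partial\D$ has positive length,
then almost every orbit in $\partial\D$ visits $E$ infinitely often.
\end{theorem}

We also use some potential theory, for which see \cite[Chapter 4]{tR95}. The
Green function of $U$ is $G_U(z,a)=\log\coth\frac12\rho_U(z,a)$. Therefore
\begin{equation}\label{Gsmall}
G_U(z,a)\le 4e^{-\rho_U(z,a)},\quad\text{if }\rho_U(z,a)\ge1,
\end{equation}
and, for any analytic map $f:U\to U$,
\begin{equation}\label{Gmono}
G_U(z,a)\le G_U(f(z),f(a)).
\end{equation}
We put $G_U(z,a)=0$ for $z\notin U$. Then $G_U(\cdot,a)$ is continuous and
subharmonic in $\C\setminus\{a\}$, and tends to $0$ at $\infty$. For smooth
functions $\theta$ of compact support in $\C$, we have Green's formula
\begin{equation}\label{green}
\int_{\partial U}\theta\,d\omega(a,\cdot)
=\theta(a)+\frac1{2\pi}\iint_{\C}G_U(z,a)\,\Delta\theta(z)\,dA(z),
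\end{equation}
where $dA$ is area measure.

Finally, if $U$ is an invariant Fatou component of a meromorphic function $f$,
then L\"owner's lemma (see \cite[Section 2.3]{BEFRS}) gives
\begin{equation}\label{lowner}
\omega(z,\partial U\cap f^{-n}(E))\le\omega(f^n(z),E),
\end{equation}
for $z\in U$ and Borel sets $E\subset\partial U$. The points at which some
iterate is undefined form a countable set, so they have harmonic measure zero
and can be ignored.

\section{A result on conformal maps}

The result of this section concerns domains that are unions of horizontal
half-lines. Roughly speaking, it says that a bounded conformal map of such a
domain cannot oscillate by a fixed amount near the tip of every half-line,
unless all the tips lie at a bounded height. As in \cite[Theorem 3.1]{RS18},
the underlying reason is that the image has finite area.

\begin{theorem}\label{conf}
Let $T:(0,\infty)\to[-\infty,\infty)$ be upper semicontinuous, let
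\[
P=\{x+iy: y>0,\ x>T(y)\},
\]
and let $\Psi:P\to\C$ be a bounded conformal map. Suppose that there exists
$\delta>0$ such that
\begin{equation}\label{osc}
|\Psi(\zeta+2)-\Psi(\zeta+1)|\ge\delta,
\end{equation}
whenever $T(y)$ is finite and $\zeta=T(y)+iy$. Then $T(y)=-\infty$ for all
sufficiently large $y$.
\end{theorem}

\begin{proof}
Suppose that $T(y)$ is finite and put $\zeta=T(y)+iy$, where $y>1$. By upper
semicontinuity, there is a largest number $d=d(y)$ in $(0,\frac12]$ such that
\[
T(y')\le T(y)+\tfrac12,\quad\text{for }|y'-y|<d.
\]
The rectangle
\[
Q(y)=\{x+iy':T(y)+\tfrac12<x<T(y)+\tfrac52,\ |y'-y|<d\}
\]
lies in $P$ and contains the open disc of radius $d$ about $\zeta+s$, for
$1\le s\le2$. A given point lies in this disc only for $s$ in an interval of
length at most $2d$. So \eqref{osc}, the Cauchy--Schwarz inequality and the
sub-mean value property of $|\Psi'|^2$ give
\[
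\delta^2\le\int_1^2|\Psi'(\zeta+s)|^2\,ds
\le\frac{2d}{\pi d^2}\iint_{Q(y)}|\Psi'|^2\,dA.
\]
Hence
\begin{equation}\label{width}
d(y)\le\delta^{-2}\area\Psi(Q(y)).
\end{equation}

Choose $Y>0$ so large that $\area\Psi(\{\zeta\in P:\im\zeta>Y\})<\delta^2/16$,
and suppose that $T(y_1)$ is finite for some $y_1>Y+1$. We construct a sequence
$(y_j)$ such that, for $j\ge1$,
\begin{equation}\label{chain}
|y_{j+1}-y_j|<2d(y_j),\quad T(y_{j+1})>T(y_j)+\tfrac12,\quad
|y_{j+1}-y_1|<\tfrac12.
\end{equation}
Assume that $y_1,\ldots,y_k$ have been chosen. The rectangles
$Q(y_1),\ldots,Q(y_k)$ lie above height $Y$. They have horizontal length $2$
and their left-hand sides are more than $\frac12$ apart, so no point belongs to
more than four of them. Thus, by \eqref{width},
\[
d(y_1)+\cdots+d(y_k)<\tfrac14.
\]
In particular $2d(y_k)<\frac12$, so the maximality of $d(y_k)$ provides a
number $y_{k+1}$ with the first two properties in \eqref{chain}. The third
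follows because $|y_{k+1}-y_1|<2(d(y_1)+\cdots+d(y_k))$.

By \eqref{chain}, the function $T$ is unbounded above on
$[y_1-\frac12,y_1+\frac12]$, which contradicts upper semicontinuity.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{mero}}

For an entire function $f$ we have $F(f^p)=F(f)$ and $I(f^p)=I(f)$, so we may
assume that $U$ is invariant. Let $\phi:\D\to U$ be a conformal bijection, put
$g=\phi^{-1}\circ f\circ\phi$ and $w_n=\phi^{-1}(z_n)$, and let $q=\lim w_n$ be
the Denjoy--Wolff point of $g$.

We first recall why part~(b) of Theorem~\ref{main} holds. If an open disc meets
$\partial U$, then the intersection has positive harmonic measure, so its
preimage in $\partial\D$ has positive length. Also,
$f^n\circ\phi=\phi\circ g^n$ almost everywhere on $\partial\D$. Hence, if
\eqref{sum} fails, then Theorem~\ref{adm} shows that almost every orbit in
$\partial U$ visits the disc infinitely often. Applying this to a countable
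base of discs gives part~(b).

The remaining statements follow from one estimate: {\it for each large $R$
there exists $m$ such that}
\begin{equation}\label{key}
\sup_{z\in D(R)}\ \sum_{n\ge m}G_U(z,z_n)<\infty.
\end{equation}
Indeed, suppose that \eqref{key} holds, and increase $m$ so that
$z_n\notin D(R)$ for $n\ge m$. Take a smooth function $\theta\ge0$, supported
in $D(R)$, with $\theta=1$ in $D(R/2)$. By \eqref{green},
\[
\sum_{n\ge m}\omega(z_n,\partial U\cap D(R/2))
\le\frac1{2\pi}\iint_{D(R)}\sum_{n\ge m}G_U(z,z_n)\,|\Delta\theta(z)|\,dA(z)<\infty.
\]
This gives \eqref{visits}. Then, as in \cite{RS11} and \cite{BEFRS}, we use
\eqref{lowner} to obtain
\[
\sum_{n=0}^\infty\omega(z_0,\{z\in\partial U:|f^n(z)|<r\})<\infty,
\quad\text{for }r>0.
\]
By the Borel--Cantelli lemma, almost every orbit in $\partial U$ visits each of
the discs $D(1),D(2),\ldots$ only finitely often, and so tends to $\infty$.

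\subsection*{The hyperbolic and simply parabolic cases}
Here $f$ may be meromorphic and we do not assume \eqref{sum}. Let $h$ and $L$
be as in Theorem~\ref{cowen}. For $w,w'\in\Ha$,
\[
e^{-\rho_\Ha(w,w')}\le\frac1{\cosh^2\frac12\rho_\Ha(w,w')}
=\frac{4\im w\,\im w'}{|w-\overline{w'}|^2}.
\]
Let $w=x+iy\in\Ha$. In the hyperbolic case, it follows that
\[
\sum_{n=0}^\infty e^{-\rho_\Ha(w,L^n(i))}
\le4\sum_{n=0}^\infty\min\left\{\frac{|w|}{\lambda^n},\frac{\lambda^n}{|w|}\right\}
\le\frac{8\lambda}{\lambda-1}.
\]
In the simply parabolic case, comparison with an integral gives
\[
\sum_{n=0}^\infty e^{-\rho_\Ha(w,L^n(i))}
\le\sum_{n=-\infty}^\infty\frac{4y}{(x-n)^2+(y+1)^2}\le1+4\pi.
\]
Now $h(z_n)=L^n(h(z_0))$ and $L$ is an isometry of $\Ha$. So, by the
Schwarz--Pick lemma,
\[
\rho_U(z,z_n)\ge\rho_\Ha(h(z),L^n(i))-\rho_\Ha(i,h(z_0)),
\]
and hence
\begin{equation}\label{uniform}
\sup_{z\in U}\ \sum_{n=0}^\infty e^{-\rho_U(z,z_n)}<\infty.
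\end{equation}
In particular, \eqref{sum} holds. If $c\in\partial U$, then the hyperbolic
density of $U$ is at least $1/(2|z-c|)$, by Koebe's theorem, so
\[
\rho_U(z,z_n)\ge\frac12\log\frac{|z_n-c|}{R+|c|},\quad\text{for }z\in U\cap D(R).
\]
The right-hand side exceeds $1$ for all large $n$, so \eqref{key} follows from
\eqref{Gsmall} and \eqref{uniform}. This proves Theorem~\ref{mero}, and also
Theorem~\ref{main} for these two types.

\subsection*{The doubly parabolic case}
From now on $f$ is entire, $U$ is doubly parabolic and \eqref{sum} holds. The
idea is to separate $D(R)$ from the tail of the orbit $(z_n)$ by a curve in $U$
on which the sum of the Green functions is bounded.

Let $h$ and $V$ be as in Theorem~\ref{cowen}, and put $W=h(V)$ and
$\chi=(h|_V)^{-1}$. Then $f(\chi(\zeta))=\chi(\zeta+1)$ for $\zeta\in W$. Since
$W$ is absorbing, for each $Y>0$ it contains a half-strip
$\{x+iy:x\ge X,\ |y|\le Y\}$. As $x\to+\infty$ in this half-strip, we have
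$\chi\to\infty$ and $\phi^{-1}\circ\chi\to q$ uniformly.

Neither \eqref{sum} nor \eqref{key} is affected if we replace $z_0$ by a later
point of its orbit. By doing this and adding a constant to $h$, we may assume
that
\[
[0,\infty)\subset W\quad\text{and}\quad z_n=\chi(n),\quad\text{for }n\ge0.
\]
In particular, none of the points $z_n$ lies in the set where $\im h\ne0$.

Define
\[
u(z)=\sum_{n=0}^\infty G_U(z,z_n),\quad\text{for }z\in U.
\]
We need two properties of this function.
\begin{itemize}
\item[(i)] We have $u(z)\le u(f(z))$ for $z\in U$.
\item[(ii)] If $K\subset\D$ and $\overline K$ contains none of the points
$q,w_0,w_1,\ldots$, then $u$ is bounded on $\phi(K)$.
\end{itemize}
Property~(i) follows from \eqref{Gmono}. Property~(ii) holds because
$\sum(1-|w_n|)<\infty$, by \eqref{sum}, and
\[
G_\D(w,w_n)=\frac12\log\left(1+\frac{(1-|w|^2)(1-|w_n|^2)}{|w-w_n|^2}\right)
\le\frac{1-|w_n|}{|w-w_n|^2}.
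\]

Fix $R>|z_0|$. The zeros of $f^2-f$ are isolated, so we can choose $R'>R$ such
that
\begin{equation}\label{Rprime}
R'>\max_{|z|\le R}|f(z)|\quad\text{and}\quad f^2(z)\ne f(z)\ \text{ for }|z|=R'.
\end{equation}
We now continue $\chi$ to the left along horizontal lines, in the manner of the
Gross star theorem, for as long as its modulus exceeds $R'$. To be precise, for
$y\in\R$ let $T(y)\in[-\infty,\infty)$ be the infimum of those $x$ for which
$\chi$ can be continued analytically, from the far right, along the whole of
$[x,\infty)+iy$, with modulus greater than $R'$ there. Such a continuation also
serves for nearby half-lines. So the set
\[
P=\{x+iy:x>T(y)\}
\]
is a domain, $T$ is upper semicontinuous, and the continuations define an
analytic function $\Phi$ in $P$ with $|\Phi|>R'$. By the identity theorem,
\[
f(\Phi(\zeta))=\Phi(\zeta+1),\quad\text{for }\zeta\in P.
\]
Thus $\Phi(P)$ is a connected subset of $F(f)$, and so lies in $U$. The
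identity theorem also gives $h(\Phi(\zeta))=\zeta$, so $\Phi$ is univalent.

The following lemma supplies the two ends of the separating curve.

\begin{lemma}\label{exit}
There exist $y_-<0<y_+$ with the following property. If $y\in\{y_-,y_+\}$ and
$X>T(y)$, then there is a simple path $\tau$ in $U\setminus\overline{D(R)}$,
starting at $\Phi(X+iy)$ and tending to $\infty$, on which $\im h=y$ and $u$ is
bounded.
\end{lemma}

\begin{proof}
We find $y_+$; the argument for $y_-$ is symmetric.

Suppose that $y>0$ and $T(y)$ is finite, and put $\zeta=T(y)+iy$. As
$s\to0^+$ we have $f(\Phi(\zeta+s))\to\Phi(\zeta+1)$. The limit set of
$\Phi(\zeta+s)$ in the sphere is therefore a connected subset of the countable
set $f^{-1}(\Phi(\zeta+1))\cup\{\infty\}$. Hence
\[
a(y)=\lim_{s\to0^+}\Phi(\zeta+s)
\]
exists, and $R'\le|a(y)|\le\infty$. There are three cases.

\smallskip
{\it Case 1: $a(y)=\infty$ for some $y>0$.} Take $y_+=y$ and
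$\tau=\Phi((T(y),X]+iy)$, traversed from right to left. Then $f(\tau)$ lies in
the compact arc $\Phi([T(y)+1,X+1]+iy)$, so $u$ is bounded on $\tau$ by (i)
and~(ii).

\smallskip
{\it Case 2: $R'<|a(y)|<\infty$ for some $y>0$.} Take $y_+=y$, and write
$a=a(y)$ and $\zeta=T(y)+iy$. Since $a\in\overline U$ and
$f(a)=\Phi(\zeta+1)\in U$, we have $a\in U$. Also $f'(a)=0$. For otherwise,
composing $\Phi(\cdot+1)$ with the local inverse of $f$ that takes $f(a)$ to
$a$ would continue $\Phi$ past $\zeta$ with modulus greater than $R'$, contrary
to the definition of $T(y)$.

Put $\beta(s)=\Phi(\zeta+1+s)$, for $s\ge0$. One lift of $\beta$ under $f$ is
given by $\eta_1(0)=a$ and $\eta_1(s)=\Phi(\zeta+s)$, for $s>0$. Since $a$ is a
critical point, there is a second lift $\eta_2$ with $\eta_2(0)=a$ and
$\eta_2(s)\ne\eta_1(s)$ for small $s>0$. Extend it to a maximal lift, defined
on $[0,s_1)$ say, where $s_1\le\infty$. Then
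\[
\eta_2(s)\to\infty\quad\text{as }s\to s_1.
\]
If $s_1=\infty$, then this holds because $\beta(s)\to\infty$ and $f$ is entire.
If $s_1<\infty$, then $\eta_2$ has a limit in the sphere, by the argument used
for $a(y)$, and a finite limit would allow the lift to be extended.

The path $\eta_2$ lies in $F(f)$ and hence in $U$, and it avoids
$\overline{D(R)}$ by \eqref{Rprime}. Moreover $h(\eta_j(s))=\zeta+s$, for
$j=1,2$, so both paths are simple and they can meet only at equal values of the
parameter.

We claim that $\eta_1$ and $\eta_2$ meet only at $a$ and that, if $s_1=\infty$,
then $\phi^{-1}(\eta_2)$ does not end at $q$. Suppose not, and recall that
$\phi^{-1}(\eta_1)$ ends at $q$. Follow $\phi^{-1}(\eta_1)$ and
$\phi^{-1}(\eta_2)$ until they first meet again, in $\D$ or at $q$. This gives
the boundary of a Jordan domain $\Delta\subset\D$, and $g$ maps
$\partial\Delta\setminus\{q\}$ into the Jordan arc
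$A=\phi^{-1}(\beta)\cup\{q\}$. Since $g$ is bounded, the maximum principle
applies in spite of the possible exceptional point $q$, and gives
\[
|\Pi(g(w))|\le\max_A|\Pi|,\quad\text{for }w\in\Delta
\text{ and all polynomials }\Pi.
\]
The arc $A$ does not separate the plane, so Runge's theorem shows that
$g(\Delta)\subset A$. This is impossible because $g$ is an open map, and the
claim is proved.

Let $\tau$ follow $\eta_1$ backwards from $\Phi(X+iy)$ to $a$, and then follow
$\eta_2$. This path is simple, and $u$ is bounded on its first part by (ii). If
$s_1<\infty$, then $f(\eta_2)\subset\beta([0,s_1])$, so $u$ is bounded on
$\eta_2$ by (i) and (ii). If $s_1=\infty$, then $\phi^{-1}(\eta_2)$ ends at a
point of $\partial\D\setminus\{q\}$, by Theorem~\ref{classical}, part~(a), and
the claim. So $u$ is bounded on $\eta_2$ by (ii).

\smallskip
{\it Case 3: $|a(y)|=R'$ whenever $y>0$ and $T(y)$ is finite.} The function
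$\Psi=1/\Phi$ is a bounded conformal map of $P\cap\Ha$. If $y>0$, $T(y)$ is
finite and $\zeta=T(y)+iy$, then
\[
|\Psi(\zeta+2)-\Psi(\zeta+1)|
=\frac{|f^2(a(y))-f(a(y))|}{|f^2(a(y))|\,|f(a(y))|}.
\]
By \eqref{Rprime}, this has a positive lower bound independent of $y$. So, by
Theorem~\ref{conf}, the domain $P$ contains a half-plane
$\{\zeta:\im\zeta>Y\}$, with $Y>0$. Take $y=y_+=Y+1$.

Since $\Psi(P)$ has finite area, the sub-mean value property in discs of
radius~$1$ shows that $\Psi'(x+iy)\to0$ as $x\to-\infty$. Therefore
\[
\frac1{f(\Phi(x+iy))}-\frac1{\Phi(x+iy)}=\Psi(x+1+iy)-\Psi(x+iy)\to0.
\]
Hence every finite limit point of $\Phi(x+iy)$ as $x\to-\infty$ is a fixed
point of $f$. The limit set in the sphere is thus countable and connected, so
it is a single point. This means that $\Psi(x+iy)$ has a limit as
$x\to-\infty$. As $x\to+\infty$ it has limit $0$, so both limits are $0$, by
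Theorem~\ref{classical}, part~(b).

It follows that $\tau=\Phi((-\infty,X]+iy)$, traversed from right to left,
tends to $\infty$. Each point of $\tau$ is mapped by some $f^n$, $n\ge0$, into
the compact arc $\Phi([X-1,X]+iy)$, so $u$ is bounded on $\tau$ by (i)
and~(ii).
\end{proof}

We can now prove \eqref{key}. Choose $X>0$, not an integer, so large that the
segment $S=[X+iy_-,X+iy_+]$ lies in $P\cap W$ and $\Phi=\chi$ near $S$. Let
$\tau_\pm$ be the paths given by Lemma~\ref{exit}, and put
\[
\Gamma=\tau_-\cup\chi(S)\cup\tau_+.
\]
The values of $\im h$ on the three pieces show that $\Gamma\cup\{\infty\}$ is a
Jordan curve. Also, $\Gamma$ avoids $\overline{D(R)}$ and all the points $z_n$,
and $u$ is bounded on~$\Gamma$.

Since $h(\chi(s))=s$, the curve $\chi(s)$, $s\ge0$, meets $\Gamma$ only when
$s=X$, and there it crosses $\Gamma$ at right angles. Let $H$ be the component
of $\C\setminus\Gamma$ that contains $\chi(0)=z_0$. Then $D(R)\subset H$,
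because $z_0\in D(R)$, whereas $z_n=\chi(n)\notin\overline H$ for $n>X$. So
each of the finite sums
\[
\sum_{X<n\le k}G_U(z,z_n)
\]
is subharmonic in $H$, is continuous in $\overline H$, and tends to $0$ at
$\infty$. By the maximum principle, it is at most $\sup_\Gamma u$ throughout
$H$. Letting $k\to\infty$, we obtain \eqref{key}, and Theorem~\ref{main} is
proved. \qed

\medskip
{\it Remark}\; Part~(b) of Theorem~\ref{main} applies to the doubly parabolic
Baker domain of Fatou's function $z+1+e^{-z}$; see \cite{BFJK}. For a doubly
parabolic example to which part~(a) applies, take
\[
f(z)=z+\int_0^z e^{-t^3}\,dt.
\]
There exists $c>0$ such that $f(z)=z+c+o(1)$ as $z\to\infty$ with
$|\arg z|\le\pi/12$. So, for large $x_0>0$, the sector $|\arg(z-x_0)|<\pi/12$
lies in an invariant Baker domain $U$. A real orbit in this sector satisfies
$z_n\sim cn$ and $\rho_U(z_n,z_{n+1})\to0$, so $U$ is doubly parabolic.

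Now $f$ commutes with the rotation $z\mapsto e^{2\pi i/3}z$. A simply connected
domain invariant under this rotation must contain $0$, which is a repelling
fixed point of $f$. So the three rotated copies of $U$ are disjoint, and
$w\mapsto(\phi(w))^3$ is univalent. Koebe's growth theorem then gives
$1-|w_n|=O(n^{-3/2})$, so \eqref{sum} holds.

\section{Proof of Theorem~\ref{cap}}

If $U$ is univalent, then $N$ has capacity zero by \cite[Theorem 1.1]{RS18}.
For the converse we use a geometric coding tree. Such trees, and the use of
length--area estimates to show that most of their branches converge, come from
the work of Przytycki \cite{fP86}, and of Przytycki and Skrzypczak \cite{PS91}.
Here we choose a metric that keeps the branches away from both $\infty$
and~$N$.

We may again assume that $U$ is invariant. Suppose that $f$ is not univalent in
$U$ but the Borel set $N$ has capacity zero. Since $f$ is an open map, there
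are distinct non-critical points $a_0,a_1\in U$ with the same image, $b$ say.
Automorphisms of $\D$ preserve sets of capacity zero, so we may assume that
$\phi(0)=b$. With $\sigma$ as in Theorem~\ref{classical}, part~(c), put
\[
\mu(z)=\frac1{(2+|z|)\log(2+|z|)}+\sigma(\phi^{-1}(z))\,|(\phi^{-1})'(z)|,
\]
where the second term is taken to be $0$ outside $U$. Then
$\iint_\C\mu^2\,dA<\infty$. Because of the first term, any path of finite
$\mu$-length converges to a point of $\C$. So we shall have a contradiction, by
parts~(a) and~(c) of Theorem~\ref{classical}, if we find a path in $U$ of
finite $\mu$-length that starts in $\phi(D(1/3))$ and tends to a point outside
$I(f)$. Such a point necessarily lies in~$\partial U$.

Let $B\subset\phi(D(1/3))$ be a small disc about $b$, in which there are
branches $\psi_0,\psi_1$ of $f^{-1}$ with $\psi_j(b)=a_j$ and with disjoint
images. Let $\alpha_j:[0,1]\to U$ be a smooth path from $b$ to $a_j$. The
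function $k_j(z)=(\psi_j(z)-a_j)/(z-b)$ is analytic and non-zero in $B$, so we
can fix a branch of $\log k_j$ and define
\[
\gamma_j(z,t)=\alpha_j(t)+(z-b)\,k_j(z)^t,\quad\text{for }z\in B,\ 0\le t\le1.
\]
Then $\gamma_j(z,\cdot)$ joins $z$ to $\psi_j(z)$, and
$\partial_z\gamma_j(b,t)=k_j(b)^t\ne0$. After shrinking $B$, we can assume that
all these paths lie in $U$, that each map $\gamma_j(\cdot,t)$ is univalent in
$B$, and that
\begin{equation}\label{derivs}
|\partial_z\gamma_j|\ge c\quad\text{and}\quad|\partial_t\gamma_j|\le C,
\end{equation}
for some positive constants $c$ and $C$. By the implicit function theorem, the
points $z$ for which $\gamma_j(z,\cdot)$ passes through a given point lie on
countably many smooth curves. So, for almost every $z\in B$ with respect to
area, both paths avoid all critical values of all the iterates of $f$.

For such $z$, and for $n\ge0$, consider the maximal lifts under $f^n$ of
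$\gamma_0(z,\cdot)$ and $\gamma_1(z,\cdot)$ that start at the points of
$f^{-n}(z)$. Let $S_n(z)$ be the sum of the squares of their $\mu$-lengths.
Distinct lifts of the same path never coincide at the same value of $t$. Hence,
by the Cauchy--Schwarz inequality and \eqref{derivs},
\begin{equation}\label{Sn}
S_n(z)\le C^2\sum_{j=0}^1\int_0^1 m_n(\gamma_j(z,t))\,dt,\quad\text{where }
m_n(v)=\sum_{f^n(\xi)=v}\frac{\mu(\xi)^2}{|(f^n)'(\xi)|^2}.
\end{equation}
A change of variables gives $\iint_\C m_n\,dA=\iint_\C\mu^2\,dA$. So, by
\eqref{derivs}, the upper bound in \eqref{Sn} has integral over $B$ at most
$2C^2c^{-2}\iint_\C\mu^2\,dA$, which is independent of $n$. We can therefore fix
$z\in B$ as above such that
\begin{equation}\label{good}
\sum_{n=0}^\infty 2^{-n/2}S_n(z)^{1/2}<\infty.
\end{equation}
In particular, all the lifts have finite $\mu$-length. So none of them tends to
$\infty$, and each is defined on the whole of $[0,1]$.

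For a sequence $\eps=(\eps_0,\eps_1,\ldots)$ of $0$s and $1$s, put
$v_0(\eps)=z$. Given $v_n(\eps)\in f^{-n}(z)$, let $e_n(\eps)$ be the lift of
$\gamma_{\eps_n}(z,\cdot)$ under $f^n$ that starts at $v_n(\eps)$, and let
$v_{n+1}(\eps)$ be its final point. Then
$f^n(v_{n+1}(\eps))=\psi_{\eps_n}(z)$, so $v_{n+1}(\eps)\in f^{-(n+1)}(z)$ and
the construction continues. The arcs $e_0(\eps),e_1(\eps),\ldots$ form a path
$e(\eps)$ from $z$, which lies in $F(f)$ and hence in $U$. By induction,
\begin{equation}\label{shift}
f(v_{n+1}(\eps))=v_n(\kappa\eps),\quad\text{for }n\ge0,
\end{equation}
where $\kappa$ is the shift map.

The point $v_{n+1}(\eps)$ determines $\eps_n$, since $\psi_0(z)\ne\psi_1(z)$.
It then determines $v_n(\eps)$, by the uniqueness of lifts. So the $2^{n+1}$
choices of $\eps_0,\ldots,\eps_n$ give distinct lifts $e_n(\eps)$. Thus, with
respect to the $(\frac12,\frac12)$ Bernoulli measure, the mean $\mu$-length of
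$e_n(\eps)$ is at most $(2^{-n-1}S_n(z))^{1/2}$.

By \eqref{good}, for almost every $\eps$ the path $e(\eps)$ has finite
$\mu$-length, and so converges to a point $x(\eps)\in\C$. By \eqref{shift}, we
have $f^n(x(\eps))=x(\kappa^n\eps)$ for all $n$ and almost every $\eps$. Choose
$r$ so that $\{\eps:|x(\eps)|<r\}$ has positive measure. The Poincar\'e
recurrence theorem shows that, for almost every $\eps$ in this set,
\[
|f^n(x(\eps))|<r,\quad\text{for infinitely many }n.
\]
So there is a path $e(\eps)$ of finite $\mu$-length that starts in
$\phi(D(1/3))$ and tends to a point outside $I(f)$. This is the required
contradiction. \qed

\begin{thebibliography}{99}

\bibitem{jA78} J. Aaronson, Ergodic theory for inner functions of the upper
half plane, {\it Ann. Inst. H. Poincar\'e Sect. B}, 14 (1978), 233--253.

\bibitem{jA81} J. Aaronson, A remark on the exactness of inner functions,
{\it J. London Math. Soc.} (2), 23 (1981), 469--474.

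\bibitem{BFJK} K. Bara\'nski, N. Fagella, X. Jarque and B. Karpi\'nska,
Escaping points in the boundaries of Baker domains, {\it J. Anal. Math.}, 137
(2019), 679--706; arXiv:1511.02897.

\bibitem{BEFRS} A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and
G. M. Stallard, Boundary dynamics for holomorphic sequences, non-autonomous
dynamical systems and wandering domains, {\it Adv. Math.}, 446 (2024);
arXiv:2203.06235.

\bibitem{wB93} W. Bergweiler, Iteration of meromorphic functions,
{\it Bull. Amer. Math. Soc.}, 29 (1993), 151--188.

\bibitem{cC81} C. C. Cowen, Iteration and the solution of functional equations
for functions analytic in the unit disk, {\it Trans. Amer. Math. Soc.}, 265
(1981), 69--95.

\bibitem{DM91} C. I. Doering and R. Ma\~n\'e, The dynamics of inner functions,
{\it Ensaios Mat.}, 3 (1991), 1--79.

\bibitem{aJ24} A. Jov\'e, Boundaries of hyperbolic and simply parabolic Baker
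domains, arXiv:2410.19726.

\bibitem{JP26} A. Jov\'e and {\L}. Pawelec, Distributional limit theorems for
the boundary dynamics of Baker domains, arXiv:2605.05184.

\bibitem{Pomm} Ch. Pommerenke, {\it Boundary behaviour of conformal maps},
Springer, 1992.

\bibitem{fP86} F. Przytycki, Riemann map and holomorphic dynamics,
{\it Invent. Math.}, 85 (1986), 439--455.

\bibitem{PS91} F. Przytycki and J. Skrzypczak, Convergence and pre-images of
limit points for coding trees for iterations of holomorphic maps,
{\it Math. Ann.}, 290 (1991), 425--440.

\bibitem{tR95} T. Ransford, {\it Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem{RS11} P. J. Rippon and G. M. Stallard, Boundaries of escaping Fatou
components, {\it Proc. Amer. Math. Soc.}, 139 (2011), 2807--2820.

\bibitem{RS18} P. J. Rippon and G. M. Stallard, Boundaries of univalent Baker
domains, {\it J. Anal. Math.}, 134 (2018), 801--810; arXiv:1411.6999.

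\end{thebibliography}

\end{document}
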